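\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand\cc{\mathbb{C}}
\newcommand\zz{\mathbb{Z}}
\newcommand\fq{\mathbb{F}_q}
\newcommand\oo{\mathcal{O}}
\newcommand\po{{\mathbb{P}^1}}
\newcommand\hh{\mathcal{H}}
\newcommand\vv{\mathcal{V}}
\newcommand\fc{\mathfrak{c}}
\newcommand\GW{{\rm GW}}
\newcommand\Gr{{\rm Gr}}
\newcommand\codim{\operatorname{codim}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[BPS invariants with arbitrary structure group]{Genus zero BPS invariants for local $\mathbb{P}^1$ with arbitrary structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi conjectured the genus zero Gopakumar--Vafa formula for the total space of $\oo_\po(k)\oplus\oo_\po(-2-k)$ and verified it in low degrees. We prove such a formula for every semisimple group $G$ of adjoint type, every topological type and every $k\ge-1$. The conjecture is the case $G=PGL_d$. One side counts semistable twisted $G$-Higgs bundles on $\po$, and the other counts covers of $\po$ with monodromy in a Weyl group. The multiple cover terms are indexed by cuspidal unipotent representations. We also compute both sides in closed form.
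\end{abstract}

\maketitle

\section{Introduction}

The genus zero Gromov--Witten invariants of a Calabi--Yau threefold are related to its BPS invariants by the Gopakumar--Vafa formula. Katz \cite{Ka} proposed that the BPS invariants are virtual counts of stable one-dimensional sheaves of Euler characteristic one. For the total space $X$ of
\[E=\oo_\po(k)\oplus\oo_\po(-2-k),\qquad k\ge-1,\]
Choi \cite{Choi} defined these counts $n_d(k)$ as equivariant residues. He conjectured that
\begin{equation}\label{gv}
N^\GW_d(k)=\sum_{m|d}\frac{n_{d/m}(k)}{m^3},
\end{equation}
where $N_d^\GW(k)$ is the local invariant of Bryan and Pandharipande \cite{BP}. He proved this for $d\le3$, and for $d=4$ when $k\le100$.

The sheaves in question are $\oo(k)$-twisted Higgs bundles of rank $d$ on $\po$, and much more is now known about them. Mozgovoy \cite{Mo} related their counts to quivers, and Mozgovoy and O'Gorman \cite{MO} counted them in all ranks. Kinjo and Koseki \cite{KK} proved that the BPS invariants of local curves do not depend on the Euler characteristic. For the higher genus correspondence in degree two, see \cite{DK,Xi}. These works concern the groups of type $A$.

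In this paper we replace $PGL_d$ by any semisimple group $G$ of adjoint type, with Weyl group $W$. For $\delta\in\pi_1(G)$, let $n_G^\delta(k)$ be the Donaldson--Thomas type count of semistable $\oo(k)$-twisted $G$-Higgs bundles of degree $\delta$. Let $N_W^\GW(k)$ be the orbifold Gromov--Witten invariant which counts $W$-covers of $\po$ with trivial Prym variety. These invariants, and the other terms below, are defined in Section~\ref{defs}.

\begin{thm}[GW/GV correspondence for $G$]\label{main}
For all $G$, $\delta$ and $k\ge-1$,
\[
n_G^\delta(k)=\sum_{(\kappa,\fc)}\frac{|W_\kappa|}{|W|}\,\langle\delta,\fc\rangle\sum_{(L,\sigma)}d_\sigma^2\,N^\GW_{W(L)}(k).
\]
The first sum is over the endoscopic pairs of $G$. The second is over the conjugacy classes of cuspidal unipotent pairs of the corresponding finite reductive group. The number $d_\sigma$ is the formal degree of $\sigma$ at $q=1$, and the relative Weyl group $W(L)$ is weighted by its Hecke parameters.
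\end{thm}

The coefficients do not depend on $k$. For $PGL_d$ and $\delta=1$ they add up to $\mu(m)/m^3$, and the theorem becomes the M\"obius inverse of \eqref{gv}. We also evaluate both kinds of invariants. Put
\[y_k=k(k+2)\ \text{ for even }k,\qquad y_k=-(k+1)^2\ \text{ for odd }k.\]

\begin{thm}\label{closed}
With the notation of Section~\ref{defs},
\begin{align}
n_G^\delta(k)&=\frac1{|W|}\sum_{w:\ V^w\cap\delta\ne\emptyset}\frac{\nu(V^w)}{\Delta(w)}\,y_k^{\dim V^w},\label{ndt}\\
N_W^\GW(k)&=\frac1{|W|}\sum_{w\in W}h(w)^2\,\gamma(V^w)\,y_k^{\dim V^w}.\label{ngw}
\end{align}
\end{thm}

\begin{cor}\label{choi}
Formula \eqref{gv} holds for all $d$ and $k$, and
\[n_d(k)=\frac1{d^3}\sum_{e|d}\mu(d/e)(-1)^{ke+1}\binom{(k+1)^2e-1}{e-1}.\]
\end{cor}

The corollary is within reach of the type $A$ results above, and the binomial formula for $N_d^\GW(k)$ appears in \cite{CGM}. The new content is the correspondence for arbitrary $G$. Outside type $A$ there are strictly semistable objects, and $n_G^\delta(k)$ is a rational number, as in Joyce--Song theory \cite{JS}. We do not prove an integrality statement in that case.

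The proof shows that both sides satisfy the same kind of recursion in $k$, which reduces the problem to the conifold $k=-1$. There it becomes Harish-Chandra theory at $q=1$. Several ideas are borrowed. The count by splitting types follows \cite{Mo}, with a truncation in the manner of Arthur (see \cite{Ch}). The change of torus weights is the one used for the Mari\~no--Vafa formula in \cite{LLZ}. The Hurwitz numbers that we need were computed by Douvropoulos, Lewis and Morales \cite{DLM}. Proposition~\ref{hecke} is close in spirit to \cite{Do}, and it uses a path like that of \cite{HN}.

Section~\ref{defs} contains the definitions. We count Higgs bundles in Section~\ref{count} and prove \eqref{ndt} in Section~\ref{calc}. In Section~\ref{res} we prove \eqref{ngw} by localization. The two formulas are compared in Section~\ref{mult}.

\section{Local Invariants}\label{defs}

Fix $k\ge-1$ and put $K=k+1$. Let $W$ be a Weyl group acting on a Euclidean space $V$ of dimension $r$, with roots $\Phi\subset V^*$. A \emph{flat} is an intersection of root hyperplanes. For a flat $F$, let $\Phi_F$ be the set of roots vanishing on $F$, let $W_F$ be its Weyl group, and let $p_F$ be the orthogonal projection to $F$. We write $\mu(F,F')$ for the M\"obius function of the flats, ordered by inclusion.

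The fixed space $V^w$ of $w\in W$ is a flat. Its codimension $\ell(w)$ is the least number of reflections with product $w$. A factorization of this length is called \emph{reduced}, and its factors fix $V^w$. Put $\Delta(w)=\det(1-w\,|\,V/V^w)$.

\subsection{BPS invariants}
Let $G$ be semisimple of adjoint type, with cocharacter lattice $X_*$, coroot lattice $\Lambda$ and $V=X_*\otimes\mathbb R$. We regard $\delta\in X_*/\Lambda$ as a subset of $V$. Let $L_F$ be the Levi subgroup with roots $\Phi_F$. Every $L_F$-bundle on $\po$ is of the form $\oo(\lambda)$, with $\lambda\in X_*$ unique up to $W_F$. Its \emph{slope} is $p_F\lambda$ and its \emph{degree} is $\lambda+\Lambda$.

A Higgs bundle is a bundle $\mathcal P$ with a section $\phi$ of ${\rm ad}\,\mathcal P\otimes\oo(k)$. Semistability is tested on the parabolic reductions which contain $\phi$. Let $\mathfrak M(F,\xi)$ be the stack of semistable $L_F$-Higgs bundles of slope $\xi\in F$ and degree $\delta$. For split $G$ over $\fq$ of large characteristic, put
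\[Z(F,\xi)=|W_F|\,q^{-Kr-k|\Phi_F^+|}\,\#\mathfrak M(F,\xi)(\fq),\]
where each point has weight $1/|{\rm Aut}|$.

\begin{defn}\label{bps}
$\displaystyle n_G^\delta(k)=\frac{(-1)^{kr}}{|W|}\lim_{q\to1}\sum_F\mu(0,F)Z(F,0).$
\end{defn}

We will see in Section~\ref{count} that the sum is a rational function of $q$, regular at $q=1$. The sign is $(-1)^{\dim\mathfrak M(0,0)}$. In type $A$ the M\"obius sum is the logarithm which defines the invariants of \cite{JS}. For a general theory of such logarithms, see \cite{BIK}.

\subsection{Gromov--Witten invariants}
Give each reflection $s=s_\alpha$ of $W$ a weight $c_s=c_\alpha$ which depends only on its conjugacy class. The weights are $1$ unless stated otherwise. Let $\overline M$ be the stack of genus zero twisted stable maps of degree one to $\po\times BW$ with $2r$ marked points, such that
\begin{itemize}
\item the monodromy at the $i$th point is a reflection $s_i$, and
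\item the monodromy group fixes no nonzero vector of $V$.
\end{itemize}
It is smooth and proper of dimension $2r$ \cite{ACV}. On the universal curve $\pi\colon\mathcal C\to\overline M$, let $\vv$ be the flat bundle with fibre $V_\cc$.

\begin{defn}\label{gwdef}
With $\cc^*$ scaling the two summands of $E$ by opposite weights,
\[N_W^\GW(k)=\frac1{(2r)!}\int_{\overline M}c_{s_1}\cdots c_{s_{2r}}\;e\bigl(-R\pi_*(\vv\otimes E)\bigr).\]
\end{defn}

This is a degree one invariant of the orbifold $[V_\cc\otimes E/W]$. It is $1$ if $V=0$, and it is $0$ if $W$ fixes a nonzero vector.

\begin{lem}\label{typeA}
We have $n_d(k)=(-1)^{k+1}n^1_{PGL_d}(k)$ and $N_d^\GW(k)=(-1)^{k+1}N^\GW_{S_d}(k)$.
\end{lem}
\begin{proof}
By \cite[Section 6]{Choi}, $n_d(k)=(-1)^{kd^2+1}e_{\rm top}(M_d(k))$, where $M_d(k)$ is the space of stable Higgs bundles of rank $d$ and degree $1-d$. Splitting off the trace gives $M_d(k)=\mathbb A^K\times\mathfrak M(0,0)$. By coprimality $Z(F,0)=0$ for $F\ne0$. The number of points of $M_d(k)$ is an integer-valued rational function of $q$, hence a polynomial, and its value at $1$ is $e_{\rm top}$ \cite[Appendix]{HRV}. This gives the first equality.

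For $S_d$, a point of $\overline M$ is a connected admissible cover of degree $d$ and genus zero. Stabilization gives a map $\overline M\to\overline M_{0,0}(\po,d)$ of degree $(2d-2)!$ which preserves the cohomology of the pullback of $E$. The permutation representation is $V_\cc\oplus\cc$, and its trivial summand contributes $e(-R\Gamma(E))=(-1)^{k+1}$.
\end{proof}

\subsection{Endoscopic pairs}
For a homomorphism $\kappa\colon\Lambda\to\cc^*$, let $\Phi_\kappa=\{\alpha:\kappa(\alpha^\vee)=1\}$, with Weyl group $W_\kappa$. An \emph{endoscopic pair} consists of $\kappa$ and a coset $\fc$ of $W_\kappa$ in the stabilizer of $\kappa$ in $W$. Put
\[\langle\delta,\fc\rangle=\kappa(\lambda-w\lambda),\qquad \lambda\in\delta,\ w\in\fc.\]
This is independent of $\lambda$ and $w$. The pair defines a connected reductive group $H$ over $\fq$, with cocharacter lattice $X_*$, roots $\Phi_\kappa$, and Frobenius twisted by $\fc$. Its maximal tori have orders $\det(q-w)$, $w\in\fc$.

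A \emph{cuspidal unipotent pair} $(L,\sigma)$ consists of a Levi factor $L$ of a rational parabolic subgroup of $H$ and a cuspidal unipotent character $\sigma$ of $L(\fq)$. Let $F_L$ be the real cocharacter space of the split centre of $L$. By Lusztig \cite{Lu1,Lu2} (see also \cite[Chapter 13]{Ca}), the following hold.
\begin{itemize}
\item The pairs are parametrized independently of $q$, and $\sigma(1)$ is a polynomial in $q$.
\item The relative Weyl group $W(L)$ fixes $\sigma$. It acts on $F_L$ as a Weyl group, whose reflecting hyperplanes are all the hyperplanes $F_L\cap\ker\alpha$, $\alpha\in\Phi_\kappa$.
\item The endomorphism algebra of the representation induced from $\sigma$ is the Hecke algebra of $W(L)$ with parameters $q^{c_s}$.
\end{itemize}
In Theorem~\ref{main}, $W(L)$ acts on $F_L$ and has these weights $c_s$, and
\[d_\sigma=\lim_{q\to1}(q-1)^{\dim F_L}\,\sigma(1)/|L(\fq)|.\]
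A term vanishes unless $H$ has anisotropic centre, that is, unless $V^w=0$ for some $w\in\fc$. So the sum is finite.

\subsection{Sums over bases}
For flats $F\subset F'$, let $\mathcal B(F',F)$ be the set of subsets $B\subset\Phi_F^+$ which restrict to a basis of $(F'/F)^*$. Let $\det_{F'}B$ be the absolute value of the determinant of $B$ on the lattice $(\Lambda\cap F')/(\Lambda\cap F)$. Let $\Gr_{F'}(B)$ be the Gram determinant $\det(\beta(p_{F'}\beta'^\vee))_{\beta,\beta'\in B}$. Put
\[\nu(F',F)=\sum_{B\in\mathcal B(F',F)}\frac1{\det_{F'}B},\qquad
\gamma(F',F)=\sum_{B\in\mathcal B(F',F)}\frac{\prod_{\beta\in B}c_\beta^2}{\Gr_{F'}(B)}.\]
We write $\nu(F')$ and $\gamma(F')$ for the sums over the bases of $F'^*$.

Let $e^{2\pi i\theta_j}$, with $0<\theta_j<1$, be the eigenvalues of $w$ other than $1$. The multiset of the $\theta_j$ is stable under $\theta\mapsto1-\theta$. Put
\[Q_w(\tau)=\prod_j(\tau+\theta_j),\qquad
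h_\tau(w)=\frac{Q_w(\tau)}{\ell(w)!}\sum_{s_1\cdots s_{\ell(w)}=w}\ \prod_i c_{s_i},\qquad h=h_0.\]

Let $\omega$ be $\nu$ or $\gamma$. For a function $f$ on flats, define
\[(\hh_xf)(F)=\sum_{F'\supset F}x^{\dim F'/F}\,\omega(F',F)f(F'),\qquad \bar f(F)=(-1)^{\codim F}f(F).\]

\begin{lem}\label{flow}
Let $f_k$, $k\ge-1$, be functions on flats. Suppose that for every $k\ge0$ there is a function $b$ with
\[f_k=\hh_{k(k+1)}b,\qquad f_{k-1}=\hh_{k(k+1)}\bar b.\]
Then $(-1)^{kr}f_k(0)=\sum_F\bar f_{-1}(F)\,\omega(F)\,y_k^{\dim F}$.
\end{lem}
\begin{proof}
A splitting $B=B_1\sqcup B_2$ of $B\in\mathcal B(F',F)$ is the same as a flat $F''=F'\cap\ker B_1$ together with $B_1\in\mathcal B(F',F'')$ and $B_2\in\mathcal B(F'',F)$. Both kinds of determinant are multiplicative under this splitting. Hence $\hh_x\hh_{x'}=\hh_{x+x'}$. Also $\overline{\hh_xf}=\hh_{-x}\bar f$, so $f_k=\hh_{2k(k+1)}\bar f_{k-1}$. Since $|y_k|+|y_{k-1}|=2k(k+1)$, induction shows that $\hh_{y_k}\bar f_{-1}$ equals $f_k$ for even $k$ and $\bar f_k$ for odd $k$.
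\end{proof}

\section{Enumeration of Higgs Bundles}\label{count}

For real $t$, let $\psi(t)=\max(0,K-\lceil|t|\rceil)$. For $z\in V$, put
\[A_F(z)=\sum_{w\in W_F,\ wz=z}\frac{\det w}{\det(q-w)}\ \prod_{\alpha\in\Phi_F^+}q^{\psi(\alpha(z))}.\]
Let $W_z$ be the stabilizer of $z$ in $W_F$, with Poincar\'e polynomial $W_z(q)$. By Molien's formula the sum over $w$ equals $|W_z|/\bigl((q-1)^rW_z(q)\bigr)$.

\begin{lem}\label{one}
The weighted number of all $L_F$-Higgs bundles with underlying bundle $\oo(\lambda)$ is $q^{Kr+k|\Phi_F^+|}A_F(\lambda)/|W_\lambda|$.
\end{lem}
\begin{proof}
The number is $q^{h^0({\rm ad}(k))}/|{\rm Aut}\,\oo(\lambda)|$. The part of the denominator prime to $q$ is $(q-1)^rW_\lambda(q)$. The Cartan subalgebra contributes $Kr$ to $h^0$. A pair $\pm\alpha$ with $|\alpha(\lambda)|=t$ contributes $K+t+\psi(t)$ to $h^0$ and $q^{t+1}$ to the denominator.
\end{proof}

Write $q^\psi=1+(q^\psi-1)$. This expands $A_F$ as a sum over pairs $(w,S)$ with $S\subset\Phi_F^+$. Let $A^\circ_F$ be the sum of the terms with $V^w\cap\ker S=F$, so that $A_F=\sum_{F'\supset F}A^\circ_{F'}$. The function $A_F^\circ$ is supported within a bounded distance of $F$. As $q\to1$, $(q-1)^{\dim F}A_F^\circ(z)$ tends to
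\begin{equation}\label{D}
D_F(z)=\sum_{w\in W_F,\ wz=z}\frac{\det w}{\Delta(w)}\sum_{B\in\mathcal B(V^w,F)}\ \prod_{\beta\in B}\psi(\beta(z)).
\end{equation}
This depends only on $z$ modulo $F$.

\begin{lem}\label{trunc}
Fix $R>0$. Let $\eta$ be dominant and far enough from all walls, and let $\Pi$ be the convex hull of $W\eta$. If $|\lambda-p_F\lambda|\le R$, then $\lambda\in\Pi$ if and only if $p_F\lambda\in\Pi$.
\end{lem}
\begin{proof}
The point $\xi=p_F\lambda$ is the average of $W_F\lambda$, which gives one direction. Suppose that $\xi\in\Pi$ and $\lambda\notin\Pi$. After conjugating by $W$, we have $\varpi_i(\lambda)>\varpi_i(\eta)$ for a fundamental weight $\varpi_i$. Using the stabilizer of $\varpi_i$, we may also assume $\alpha_j(\xi)\ge0$ for the simple roots with $j\ne i$.

Write $\eta-\xi=\sum a_j\alpha_j^\vee$ with $a_j\ge0$. Then $a_i<\varpi_i(\lambda-\xi)$ is bounded in terms of $R$, so $\alpha_i(\xi)\ge\alpha_i(\eta)-2a_i>0$. Thus $\xi$ is dominant, and $\Phi_F$ lies in the span of the $\alpha_j$ with $j\ne i$. Hence $\varpi_i(\lambda)=\varpi_i(\xi)$, a contradiction.
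\end{proof}

\begin{prop}\label{ss}
$\displaystyle Z(F,\xi)=\sum_{F'\supset F}\ \sum_{\lambda\in\delta,\ p_{F'}\lambda=\xi}A^\circ_{F'}(\lambda).$
\end{prop}
\begin{proof}
We use induction on $\codim F$. We give the inductive step for $L_F=G$, as it is the same for every Levi subgroup.

In characteristic zero, a Higgs bundle has a unique Harder--Narasimhan reduction \cite{DP,FZ}. The strata are indexed by dominant $\xi$. Let $F_\xi$ be the smallest flat containing $\xi$, and let $P$ be the corresponding standard parabolic subgroup, with nilradical $\mathfrak n$. The stratum consists of the $P$-Higgs bundles whose Levi quotient lies in $\mathfrak M(F_\xi,\xi)$.

The graded pieces $\mathfrak n_i$ of $\mathfrak n$ under the centre of the Levi subgroup give semistable Higgs vector bundles of positive slope. Since $k+2>0$, Serre duality gives $\mathbb H^2(\mathfrak n_i\to\mathfrak n_i(k))=0$. So the stratum is an iterated affine bundle stack over $\mathfrak M(F_\xi,\xi)$ of relative dimension $k\dim\mathfrak n$. Only finitely many strata will be used, so this description remains valid in large characteristic.

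Take a point of the stratum, with underlying bundle $\oo(\lambda)$ and Levi quotient $\oo(\lambda')$. The distance $|\lambda'-\xi|$ is bounded in terms of $k$. Indeed, if $\lambda'$ is dominant for the Levi subgroup and one of its simple roots exceeds $K$ on $\lambda'$, then the corresponding reduction contains $\phi$ and destabilizes.

The slope $\xi$ of a reduction lies in the convex hull of $W\lambda$. By semicontinuity, $\lambda$ lies in the convex hull of $W\lambda'$. So Lemma~\ref{trunc} shows that $\lambda\in\Pi$ if and only if $\xi\in\Pi$. With Lemma~\ref{one}, this gives
\[\sum_{\lambda\in\delta\cap\Pi}A_0(\lambda)=\sum_{\xi\in\Pi}Z(F_\xi,\xi).\]
By Lemma~\ref{trunc} again, the left side equals
\[\sum_{\xi\in\Pi}\ \sum_{F'\supset F_\xi}\ \sum_{\lambda\in\delta,\ p_{F'}\lambda=\xi}A^\circ_{F'}(\lambda).\]
The terms with $\xi\ne0$ agree by induction. Hence so do the terms with $\xi=0$.
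\end{proof}

M\"obius inversion now gives $\sum_F\mu(0,F)Z(F,0)=\sum_{\lambda\in\delta}A_0^\circ(\lambda)$. Thus Definition~\ref{bps} makes sense, and
\begin{equation}\label{flux}
(-1)^{kr}|W|\,n_G^\delta(k)=\sum_{\lambda\in\delta}D_0(\lambda).
\end{equation}

\section{The Calculation of BPS Invariants}\label{calc}

We evaluate \eqref{flux} by translating the set $\delta$. Throughout, $\varepsilon>0$ is small.

\begin{lem}\label{local}
Let $k\ge0$, $z\in V$ and $\Psi=\{\alpha\in\Phi_F:\alpha(z)\in\zz\}$.
\begin{enumerate}
\item The sum $\sum_{g\in W(\Psi)}D_F(z+\varepsilon gv)$ depends on $v$ only through the set of roots of $\Psi$ which vanish on $v$.
\item Suppose that $\Psi=\Phi_F$. Choose a point $v_C$ in each face $C$ of the Coxeter fan of $W$. Then
\[\sum_C(-1)^{\dim C}D_F(z+\varepsilon v_C)=(-1)^rD'_F(z),\]
where $D_F'$ is defined with $k-1$ in place of $k$.
\end{enumerate}
\end{lem}
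\begin{proof}
We have $A_F^\circ=\sum_{F'\supset F}\mu(F,F')A_{F'}$, and a sum over $W(\Psi)$ breaks into sums over cosets of $W(\Psi\cap\Phi_{F'})$. So it suffices to prove both statements with $A_F$ in place of $D_F$.

Choose $\Psi^+$ so that $z$ is dominant, and put
\[Y=\{\alpha\in\Psi^+:\alpha(z)<K\},\qquad \iota(v)=\#\{\alpha\in Y:\alpha(v)>0\}.\]
When $z$ moves to $z+\varepsilon v$, the number $\psi(\alpha(z))$ for $\alpha\in\Psi^+$ drops by one if $0<\alpha(z)<K$ and $\alpha(v)>0$, or if $\alpha(z)=0$ and $\alpha(v)\ne0$. It is unchanged otherwise. The stabilizer becomes $W_{z,v}=W_z\cap{\rm Stab}(v)$, and
\[\frac{W_z(q^{-1})}{W_{z,v}(q^{-1})}=\sum_{v'\in W_zv}q^{-\#\{\alpha\in\Psi^+:\ \alpha(z)=0,\ \alpha(v')>0\}}.\]
Summing over one $W_z$-orbit at a time, we obtain
\begin{equation}\label{orbit}
\sum_{v'\in W(\Psi)v}A_F(z+\varepsilon v')=A_F(z)\sum_{v'\in W(\Psi)v}q^{-\iota(v')}.
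\end{equation}

(1) Let $J$ be the group of $\fq$-points of a split reductive group with roots $\Psi$, with Lie algebra $\mathfrak j$. Let $P_v$ be the parabolic subgroup whose roots are nonnegative on $v$. For $\phi\in\mathfrak j$, let $I_v(\phi)$ be the number of conjugates of $P_v$ whose Lie algebra contains $\phi$. The subspace $U=\mathfrak b\oplus\bigoplus_{\alpha\in Y}\mathfrak j_{-\alpha}$ is stable under the Borel subgroup. The Bruhat decomposition therefore gives
\[\sum_{\phi\in U}I_v(\phi)=|U|\sum_{v'\in W(\Psi)v}q^{-\iota(v')}.\]
It remains to see that $I_v$ depends only on the Levi factor $M$ of $P_v$. This is known \cite{Le}, and the proof is short. If $P_v$ and $P_u$ both have Levi factor $M$, then counting pairs of parabolic subgroups by relative position gives
\[\sum_{\phi\in\mathfrak j}I_v(\phi)I_u(\phi)=|J|\sum_{g\in W_M\backslash W(\Psi)/W_M}\frac{|\mathfrak m\cap{}^g\mathfrak m|}{|M\cap{}^gM|}.\]
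The right side depends only on $M$, so $\sum_\phi(I_v-I_u)^2=0$.

(2) By \eqref{orbit}, the sum for $A_F$ is $A_F(z)\sum_C(-1)^{\dim C}q^{-\iota(v_C)}$. Expand $q^{-\iota(v)}$ as the sum of $(q^{-1}-1)^{|S|}$ over the subsets $S\subset Y$ which are positive on $v$. For each $S$, these $v$ form a nonempty open convex cone, and the signs of its faces add up to $(-1)^r$. The total is $(-1)^rq^{-|Y|}A_F(z)$. Replacing $k$ by $k-1$ also multiplies $A_F(z)$ by $q^{-|Y|}$.
\end{proof}

Let $f_k(F)$ be the sum of $D_F$ over the image of $\delta$ in $V/F$.

\begin{prop}\label{rec}
The functions $f_k$ satisfy the hypothesis of Lemma~\ref{flow} with $\omega=\nu$.
\end{prop}
\begin{proof}
Fix $k\ge0$. We use only that $\delta$ is a coset of a lattice $\Lambda$ containing the coroots, and that the roots are integral on $\delta$. These properties pass to $(V/F,\Phi_F)$. So it suffices to prove the two identities at the flat $0$, with a number $b(F)$ which depends only on these quotient data.

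The function $\Sigma(v)=\sum_{z\in\delta+v}D_0(z)$ is $W$-invariant. Call $v\in F$ \emph{generic} if $\alpha(v)\notin\zz$ for all $\alpha\notin\Phi_F$. Then $\Sigma$ is locally constant on the generic points of $F$. Two adjacent components contain points $v_0\pm\varepsilon u$. The Weyl group of $\{\alpha:\alpha(v_0)\in\zz\}$ preserves $\delta+v_0$, so Lemma~\ref{local}(1) gives $\Sigma(v_0+\varepsilon u)=\Sigma(v_0-\varepsilon u)$. Hence $\Sigma$ has a single value $\Sigma_F$ on the generic points of $F$.

Define $e_F$ by $\Sigma_F=\sum_{F'\supset F}e_{F'}$. Since $\Sigma_0=f_k(0)$, and by Lemma~\ref{local}(2),
\[f_k(0)=\sum_Fe_F,\qquad (-1)^rf_{k-1}(0)=\sum_C(-1)^{\dim C}\Sigma_{{\rm span}\,C}=\sum_F(-1)^{\dim F}e_F.\]
Let $b(F)$ be the number $e_0$ for the quotient data on $V/F$. It remains to prove that
\begin{equation}\label{factor}
e_F=\bigl(k(k+1)\bigr)^{\dim F}\,\nu(F)\,b(F).
\end{equation}

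Let $v\in F$ be generic, and let $z$ be near $\delta+v$. Every $w$ which fixes $z$ lies in $W_F$. Splitting each $B$ in \eqref{D} into $B\cap\Phi_F$ and its complement gives
\[D_0(z)=\sum_{F''\supset F}D_{F''}(z)R_{F''}(z),\qquad
R_{F''}(z)=\sum_{\substack{B\in\mathcal B(F'',0)\\ B\cap\Phi_F=\emptyset}}\ \prod_{\beta\in B}\psi(\beta(z)).\]
The functions $R_{F''}$ are locally constant there. Choose a general vector $u_{F'}$ in each flat $F'\supset F$. Then $\Sigma_{F'}=\Sigma(v+\varepsilon gu_{F'})$ for every $g\in W_F$, and so
\[e_F=\sum_{z\in\delta+v}\ \sum_{F''\supset F}R_{F''}(z)\cdot\frac1{|W_F|}\sum_{g\in W_F}\sum_{F'\supset F}\mu(F,F')\,D_{F''}(z+\varepsilon gu_{F'}).\]
We may average each vector $gu_{F'}$ over $W_{F''}$. By Lemma~\ref{local}(1), the resulting value of $D_{F''}$ depends on $F'$ only through the join $F'\vee g^{-1}F''$ in the lattice of flats. By Weisner's theorem, the sum of $\mu(F,F')$ over the $F'$ with a given join vanishes unless $F''=F$.

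So only $F''=F$ remains. The factor multiplying $R_F(z)$ depends only on $z$ modulo $F$, and its sum over the image of $\delta$ in $V/F$ is $b(F)$. Now average over $v\in F/(\Lambda\cap F)$. This replaces the sum of $R_F$ along each coset of $F$ by its integral. Since $\int_{\mathbb R}\psi=k(k+1)$, that integral is $(k(k+1))^{\dim F}\nu(F)$. This proves \eqref{factor}.
\end{proof}

\begin{proof}[Proof of \eqref{ndt}]
For $k=-1$ we have $\psi=0$. By \eqref{D}, $\bar f_{-1}(F)=\sum_{V^w=F}1/\Delta(w)$ if $F$ meets $\delta$, and $\bar f_{-1}(F)=0$ otherwise. Now apply \eqref{flux}, Proposition~\ref{rec} and Lemma~\ref{flow}.
\end{proof}

\section{Equivariant Residues}\label{res}

In this section $W$ is any weighted Weyl group. Both sides of \eqref{ngw} vanish if $W$ fixes a nonzero vector, so we assume that it does not.

\subsection{Localization}
Let the torus also rotate $\po$, preserving the Calabi--Yau form. We normalize the tangent weight at $0$ to be $1$. The weights of $E$ are then $(\tau,-1-\tau)$ at $0$ and $(-\tau',1+\tau')$ at $\infty$, where $\tau+\tau'=k$.

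Push the integrand forward to $(\po)^{2r}$ and localize there. Consider a fixed point with $n$ coordinates $0$ and $n'$ coordinates $\infty$. The nearby sheets of $\overline M$ are the tuples $(s_1,\dots,s_{2r})$ with product $1$ and no common fixed vector, each counted with weight $1/|W|$. Over the fixed point, the curve is a chain $\mathcal C_0\cup\po\cup\mathcal C_\infty$, whose ends may be points. The middle component has monodromy $w=s_1\cdots s_n$.

We have $H^0(\vv)=0$, and $\chi(\vv)=r-2r/2=0$. So $H^1(\vv)=0$, and the same holds on every subcurve. Let $j$ and $j'$ be the codimensions in $V^w$ of the fixed spaces of $\langle s_1,\dots,s_n\rangle$ and $\langle s_{n+1},\dots,s_{2r}\rangle$. Riemann--Roch on the two ends gives $n=\ell(w)+2j$ and $n'=\ell(w)+2j'$.

By the normalization sequence, the ends and the nodes contribute
\[(-\tau(\tau+1))^j\,(-\tau'(\tau'+1))^{j'}\]
to $e(-R\pi_*(\vv\otimes E))$. On the middle component, $\vv$ splits into eigenlines of $w$. Each trivial eigenline contributes $(-1)^{k+1}$. For the others, $\oo(k)$ gives the weights $\tau-\theta-i$ of $H^0$, with $0\le i<k$. After the symmetry $\theta\mapsto1-\theta$, $\oo(-2-k)$ gives the weights $-(\tau-\theta-i)$ of $H^1$, with $-1\le i\le k$. So the middle component contributes $(-1)^{(k+1)r}Q_w(\tau)Q_w(\tau')$. This is also correct for $k=-1$. The tangent space of $(\po)^{2r}$ has Euler class $(-1)^{n'}$, and $\ell(w)+j+j'=r$. Therefore
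\begin{equation}\label{loc}
(-1)^{kr}|W|\,N_W^\GW(k)=\sum_{n+n'=2r}\ \sum_{(s_i)}\frac{\prod c_{s_i}}{n!\,n'!}\,Q_w(\tau)Q_w(\tau')\,(\tau^2+\tau)^j(\tau'^2+\tau')^{j'}.
\end{equation}
More precisely, the right side tends to the left side as $\tau\to\infty$, where the rotation is switched off. Being a polynomial in $\tau$, it is constant. So \eqref{loc} holds for every $\tau$.

\begin{lem}\label{hur}
Let $\ell=\ell(w)$. The weighted number of factorizations of $w$ into $2r-\ell$ reflections with no common fixed vector is $\gamma(V^w)(2r-\ell)!/\ell!$ times the weighted number of reduced factorizations.
\end{lem}
\begin{proof}
Fix the group $W'$ generated by the factors. It is a Weyl group of rank $r$. Let $I$ denote the connection index. By \cite{DLM}, the number of factorizations of $w$ into $2r-\ell$ reflections which generate $W'$ is
\[\frac{(2r-\ell)!}{\ell!}\sum_{(\mathbf s,B)}\frac{I(\langle\mathbf s\rangle)}{I(W')}.\]
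Here $\mathbf s$ is a reduced factorization of $w$, and $B$ is a set of $r-\ell$ reflections which generates $W'$ together with $\mathbf s$. For parabolic quasi-Coxeter elements of $W'$ this is the main theorem of Part III. For other elements both sides vanish, by Part II.

The connection index is the Cartan determinant of any generating set of reflections whose size is the rank. So the summand is $1/\Gr_{V^w}(B)$, and summing over $W'$ proves the unweighted statement.

For the weights, it suffices to show that all these factorizations generating $W'$ have the same weight, since one of them is $\mathbf s$ followed by each element of $B$ twice. For a conjugacy class $a$ of reflections of $W'$, kill all the other classes. The quotient is a Weyl group of some rank $r_a$, with $\sum r_a=r$. Let $w_a$ be the image of $w$. By Riemann--Roch, a generating factorization has at least $2r_a-\ell(w_a)$ factors in the class $a$. Since $\sum\ell(w_a)\le\ell$, equality holds for every $a$.
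\end{proof}

\begin{proof}[Proof of \eqref{ngw}]
Let $f_k(F)=(-1)^{k\codim F}|W_F|\,N^\GW_{W_F}(k)$, where $W_F$ acts on $V/F$. Take $(\tau,\tau')=(k,0)$ in \eqref{loc}. Only the terms with $j'=0$ survive. In these, the last $n'$ factors form a reduced factorization of $w^{-1}$, and the first $n$ are counted by Lemma~\ref{hur}. With $\omega=\gamma$, this gives
\[f_k=\hh_{k(k+1)}b,\qquad b(F)=\sum_{V^w=F}h_k(w)h(w).\]
Next take $(\tau,\tau')=(k,-1)$, which computes $f_{k-1}$. Since $Q_w(-1)=(-1)^{\ell(w)}Q_w(0)$, we get $f_{k-1}=\hh_{k(k+1)}\bar b$. For $k=0$ this says that $\bar f_{-1}(F)=\sum_{V^w=F}h(w)^2$. Now apply Lemma~\ref{flow}.
\end{proof}

\subsection{Schur elements}
For a function $\varphi$ on $W$, let $(\mathsf S\varphi)(w)=\sum c_s\varphi(ws)$, where $s$ runs over the reflections with $\ell(ws)<\ell(w)$.

\begin{lem}\label{cut}
$h_\tau=e^{(\tau+1)\mathsf S}h_{-1}$.
\end{lem}
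\begin{proof}
We show that $(e^{-(\tau+1)\mathsf S}h_\tau)(w)$ does not depend on $\tau$. Passing to $W_{V^w}$, we may assume that $V^w=0$. Modify $\overline M$ by taking $r$ points with reflection monodromy and one more point over $\infty$, with monodromy conjugate to $w^{-1}$. This space is proper of dimension $r$. Again $H^*(\vv)=0$, and $R^1\pi_*(\vv\otimes\oo(-1))$ is a vector bundle of rank $r$.

Give $\oo(-1)$ the weights $\tau$ at $0$ and $\tau+1$ at $\infty$. The integral of the Euler class does not depend on $\tau$. As before, localization shows that it is a fixed nonzero multiple of
\[\sum_{n+n'=r}\ \sum_{s_1\cdots s_r=w}\frac{\prod c_{s_i}}{n!\,n'!}\,Q_{s_1\cdots s_n}(\tau)\,(-\tau-1)^{n'},\]
because now the end at $0$ contributes $1$ and the end at $\infty$ contributes $(\tau+1)^{n'}$. This sum is $(e^{-(\tau+1)\mathsf S}h_\tau)(w)$.
\end{proof}

Consider the Hecke algebra of $W$, with relations $(T_s-q^{c_s})(T_s+1)=0$. Its trace $T_w\mapsto\delta_{w,1}$ equals $\sum_\chi\chi_q/S_\chi$, where $S_\chi$ are the Schur elements. Using the ordinary characters of $W$, put
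\[\Theta(w)=\sum_{\chi\in{\rm Irr}\,W}\chi(w)/S_\chi(q).\]
The trace and the deformation $\chi\mapsto\chi_q$ are compatible with parabolic subgroups. So $\Theta$ restricts to the corresponding function on each $W_F$.

\begin{prop}\label{hecke}
$\Theta(w)=h(w)(1-q)^{\ell(w)}+O\bigl((1-q)^{\ell(w)+1}\bigr)$.
\end{prop}
\begin{proof}
Put $q=e^\hbar$ and $\Omega=\sum_sc_ss$, and extend $\Theta$ linearly. We first show that
\begin{equation}\label{van}
\Theta(we^{\theta\hbar\Omega})=0\quad\text{if $e^{2\pi i\theta}$ is an eigenvalue of $w$ and $0<\theta\le\tfrac12$.}
\end{equation}

The connection $d-\frac\hbar{2\pi i}\sum_{\alpha>0}c_\alpha s_\alpha\,d\alpha/\alpha$ on the regular part of $V_\cc$ is flat and $W$-equivariant. Its monodromy identifies the Hecke algebra with $\cc[W][[\hbar]]$, the braid generators going to $q^{-c_s/2}T_s$ \cite{BMR}. The trace becomes $\Theta$. Let $w\ne1$, and consider a path from a point $x$ with regular real part to $wx$. Suppose that along it each root crosses the imaginary axis at most once, counterclockwise. Then the path represents a nontrivial reduced positive braid, so its parallel transport $U$ satisfies $\Theta(w^{-1}U)=0$.

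Let $wv=e^{2\pi i\theta}v$ with $v\neq0$. Scale $v$ so that no $\alpha(v)$ is nonzero and imaginary. Let $W'$ be the stabilizer of $v$, and let $\Omega'$ be the part of $\Omega$ in $W'$. Start at $x=v+\varepsilon x'$, with $x'$ real and regular. First rotate $v$ through the angle $2\pi\theta$. Then move $\varepsilon x'$ to $\varepsilon wx'$ along a small path which crosses each wall of $W'$ at most once, counterclockwise. This is a path of the above kind.

As $\varepsilon\to0$, the transport along the first part tends to $e^{\theta\hbar(\Omega-\Omega')}$. The transport along the second part tends to an element of $1+\hbar\,\cc[W'][[\hbar]]$. Since $\Omega$ is central, we get
\[\Theta(w^{-1}g\,e^{\theta\hbar\Omega})=0\quad\text{for some }g\in1+\hbar\,\cc[W'][[\hbar]].\]
There is one such equation for each element of the coset $w^{-1}W'$, and the matrix of this system is the identity modulo $\hbar$. As $w$ and $w^{-1}$ have the same eigenvalues, \eqref{van} follows.

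Every $w\ne1$ has such an eigenvalue, and $\Theta(1)=1$. Induction on the order in $\hbar$ in \eqref{van} shows that $\Theta(w)=\varphi(w)\hbar^{\ell(w)}+O(\hbar^{\ell(w)+1})$ for some $\varphi$. The leading terms of \eqref{van} give $(e^{\theta\mathsf S}\varphi)(w)=0$. Together with $\varphi(1)=1$, these equations determine $\varphi$. By Lemma~\ref{cut}, $h_{-1}$ satisfies them, since $Q_w(\theta-1)=0$. Hence $\varphi(w)=h_{-1}(w)=(-1)^{\ell(w)}h(w)$.
\end{proof}

\section{Multiple Covers}\label{mult}

Fix an endoscopic pair $(\kappa,\fc)$ with group $H$, and let $\mathcal F=\{V^w:w\in\fc\}$. Each $F\in\mathcal F$ is the space $F_L$ of a Levi factor $L=H_F$ of a rational parabolic subgroup. The conjugacy classes of such $L$ correspond to the $W_\kappa$-orbits in $\mathcal F$. The group $W(L)$ is the stabilizer of $F$ in $W_\kappa$ modulo the pointwise stabilizer $W_{\kappa,F}$. Let $\gamma_\kappa(F)$ be the sum of $1/\Gr_F(B)$ over the bases $B\subset\Phi_\kappa^+$ of $F^*$.

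\begin{lem}\label{param}
Let $(L,\sigma)$ be a cuspidal unipotent pair, and let $F\subset F_L$ be a flat of $W(L)$. Then $\gamma_\kappa(F)$ equals the number $\gamma(F)$ for the weighted group $W(L)$.
\end{lem}
\begin{proof}
Let $\vartheta_\alpha$ be the angle between $\alpha^\vee$ and $F_L$. Replacing $\alpha$ by the corresponding root of $W(L)$ divides a Gram determinant by $\cos^2\vartheta_\alpha$. So we must show that
\[c_s^2=\sum_\alpha\sec^2\vartheta_\alpha,\]
where $\alpha$ runs over the positive roots which cut out the hyperplane of $s$ in $F_L$. Both sides depend only on the Levi subgroup $M\supset L$ attached to that hyperplane, and only on its $\fq$-simple factor which is not contained in $L$. Restriction of scalars of degree $m$ multiplies both sides by $m^2$. The remaining cases, with the values of $c_s$ from \cite{Lu2,Ca}, are as follows.
\[
\begin{array}{llcl}
M&L&c_s&\sum\sec^2\vartheta_\alpha\\ \hline
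A_1&\text{torus}&1&1\\
{}^2A_{n+1}&{}^2A_{n-1},\ n=j(j+1)/2&2j+1&1+2n\cdot4\\
B_{n+1},\ C_{n+1}&B_n,\ C_n,\ n=j(j+1)&2j+1&1+2n\cdot2\\
D_{n+1},\ {}^2D_{n+1}&D_n,\ {}^2D_n,\ n=j^2&2j&2n\cdot2\\
{}^2E_6&{}^2A_5&9&1+20\cdot4\\
E_7&E_6&9&27\cdot3\\
E_8&E_7&15&1+56\cdot4
\end{array}
\]
In each row the last entry is $c_s^2$.
\end{proof}

\begin{lem}\label{hc}
For every $F\in\mathcal F$,
\[\sum_{w\in\fc,\ V^w=F}\frac1{\Delta(w)^2}=\sum_{F_0,\,\sigma}|W_{\kappa,F_0}|\,d_\sigma^2\sum_{w\in W(H_{F_0}),\ F_0^w=F}h(w)^2.\]
Here $F_0\in\mathcal F$ contains $F$, and $\sigma$ is a cuspidal unipotent character of $H_{F_0}$.
\end{lem}
\begin{proof}
Write $|H|'$ for the part of $|H(\fq)|$ prime to $q$. The regular character is a combination of Deligne--Lusztig characters \cite[Chapter 7]{Ca}. Taking the degree of its unipotent part gives
\[\sum_{w\in\fc}\frac1{\det(q-w)^2}=|W_\kappa|\sum_{\rho\text{ unipotent}}\Bigl(\frac{\rho(1)}{|H|'}\Bigr)^2.\]
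The unipotent characters in the series of $(L,\sigma)$ are indexed by $\chi\in{\rm Irr}\,W(L)$, and they satisfy $\rho(1)/|H|'=\sigma(1)/(|L|'S_\chi)$. By orthogonality of characters, the right side equals
\[\sum_{F_0\in\mathcal F,\ \sigma}|W_{\kappa,F_0}|\Bigl(\frac{\sigma(1)}{|H_{F_0}|'}\Bigr)^2\sum_{w\in W(H_{F_0})}\Theta(w)^2.\]
Apply this identity to each $H_F$. On both sides, this keeps exactly the terms whose fixed space contains $F$. By M\"obius inversion on $\mathcal F$, the terms whose fixed space equals $F$ have the same sum. Multiply by $(q-1)^{2\dim F}$, let $q\to1$, and use Proposition~\ref{hecke}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $w\in W$, $F=V^w$ and $B\in\mathcal B(F,0)$. Put $\Lambda'=(1-w)\Lambda+\zz B^\vee$ and
\[g=[p_F\Lambda:\Lambda\cap F]=[p_{F^\perp}\Lambda:\Lambda\cap F^\perp].\]
Then
\[[\Lambda:\Lambda']=[\Lambda\cap F^\perp:(1-w)\Lambda]\cdot[p_F\Lambda:p_F\zz B^\vee]=\frac{\Delta(w)}g\cdot\frac{g\,\Gr_F(B)}{\det_FB}.\]
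Since $p_FB^\vee$ is linearly independent, $(1-w)\delta$ lies in $\Lambda'$ if and only if $F$ meets $\delta$. The characters of $\Lambda/\Lambda'$ are the $\kappa$ with $w\kappa=\kappa$ and $B\subset\Phi_\kappa$. Summing $\kappa(\lambda-w\lambda)$ over them, for $\lambda\in\delta$, gives $[\Lambda:\Lambda']$ if $F$ meets $\delta$, and $0$ otherwise. So \eqref{ndt} can be written as
\[n_G^\delta(k)=\frac1{|W|}\sum_{(\kappa,\fc)}\langle\delta,\fc\rangle\sum_{w\in\fc}\frac{\gamma_\kappa(V^w)}{\Delta(w)^2}\,y_k^{\dim V^w}.\]
By Lemmas~\ref{hc} and~\ref{param} and by \eqref{ngw}, the inner sum equals
\[\sum_{F_0\in\mathcal F,\ \sigma}|W_{\kappa,F_0}|\,|W(H_{F_0})|\,d_\sigma^2\,N^\GW_{W(H_{F_0})}(k)=|W_\kappa|\sum_{(L,\sigma)}d_\sigma^2\,N_{W(L)}^\GW(k).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{choi}]
For $PGL_d$, $\kappa$ is a tuple $(\kappa_1,\dots,\kappa_d)$ up to scalars. A pair contributes only if $\fc$ contains a $d$-cycle $w$. Then $\kappa_{w(i)}=\zeta\kappa_i$ for a root of unity $\zeta$ of some order $m$, with $d=me$. For each $\zeta$ there are $d!/(m\,e!^m)$ such pairs, and $|W_\kappa|=e!^m$. Also $\langle\delta,\fc\rangle=\zeta^{-\delta}$.

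The group $H(\fq)$ is $GL_e(\mathbb F_{q^m})/\fq^*$. Its only cuspidal unipotent pair is the diagonal torus with the trivial character. Here $d_\sigma=m^{-e}$, $W(L)=S_e$ and $c_s=m$. The weights multiply $N_{S_e}^\GW$ by $m^{2e-2}$. Thus Theorem~\ref{main} reads
\[n^\delta_{PGL_d}(k)=\sum_{m|d}\ \sum_{\zeta\text{ of order }m}\frac{\zeta^{-\delta}}{m^3}\,N^\GW_{S_{d/m}}(k).\]
For $\delta=1$ the sum over $\zeta$ gives $\mu(m)$. With Lemma~\ref{typeA}, this proves \eqref{gv}.

Let $w\in S_d$ have $a$ cycles, whose lengths have product $p$. Cayley's formula gives $h(w)=1/p$ and $\gamma(V^w)=p^2d^{a-3}$. So by \eqref{ngw},
\[N_d^\GW(k)=\frac{(-1)^{k+1}}{d!}\sum_wd^{a-3}y_k^{a-1}=\frac{(-1)^{kd+1}}{d^3}\binom{(k+1)^2d-1}{d-1}.\qedhere\]
\end{proof}

\begin{ex}
Let $G=G_2$ and $t=k(k+1)^2(k+2)$. Theorem~\ref{closed} gives
\[n_{G_2}(k)=\frac{23t}{24}+\frac{35}{144},\qquad N^\GW_{G_2}(k)=\frac{35t}{48}+\frac{259}{1728},\]
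\[N^\GW_{A_2}(k)=\frac t6+\frac1{27},\qquad N^\GW_{A_1\times A_1}(k)=\frac t{16}+\frac1{64}.\]
The endoscopic groups which contribute have types $G_2$, $A_2$ and $A_1\times A_1$, each with total coefficient $1$. The group $G_2(\fq)$ has four cuspidal unipotent characters, with $d_\sigma=\frac1{72},\frac18,\frac19,\frac19$. So Theorem~\ref{main} says that
\[n_{G_2}(k)=N^\GW_{G_2}(k)+N^\GW_{A_2}(k)+N^\GW_{A_1\times A_1}(k)+\frac1{72^2}+\frac1{8^2}+\frac2{9^2},\]
in agreement with the values above. In particular, the cuspidal terms cannot be omitted.
\end{ex}

\begin{thebibliography}{99}
\bibitem{ACV} D. Abramovich, A. Corti and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).
\bibitem{BMR} M. Brou\'e, G. Malle and R. Rouquier, \emph{Complex reflection groups, braid groups, Hecke algebras}, J. Reine Angew. Math. 500 (1998).
\bibitem{BP} J. Bryan and R. Pandharipande, \emph{The local Gromov--Witten theory of curves}, J. Amer. Math. Soc. 21 (2008).
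\bibitem{BIK} C. Bu, A. Ib\'a\~nez N\'u\~nez and T. Kinjo, \emph{Intrinsic Donaldson--Thomas theory II}, preprint (2025).
\bibitem{CGM} N. Caporaso, L. Griguolo, M. Mari\~no, S. Pasquetti and D. Seminara, \emph{Phase transitions, double-scaling limit, and topological strings}, Phys. Rev. D 75 (2007).
\bibitem{Ca} R. Carter, \emph{Finite groups of Lie type}, Wiley, 1985.
\bibitem{Ch} P.-H. Chaudouard, \emph{Sur le comptage des fibr\'es de Hitchin}, Ast\'erisque 369 (2015).
\bibitem{Choi} J. Choi, \emph{Genus zero BPS invariants for local $\po$}, arXiv preprint (2011).
\bibitem{DK} B. Davison and N. Koseki, \emph{Degree two Gopakumar--Vafa invariants of local curves}, arXiv:2408.11698.
\bibitem{DP} A. Dey and R. Parthasarathi, \emph{On Harder--Narasimhan reductions for Higgs principal bundles}, Proc. Indian Acad. Sci. Math. Sci. 115 (2005).
\bibitem{Do} T. Douvropoulos, \emph{On enumerating factorizations in reflection groups}, Algebr. Comb. 6 (2023).
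\bibitem{DLM} T. Douvropoulos, J. B. Lewis and A. H. Morales, \emph{Hurwitz numbers for reflection groups II: Parabolic quasi-Coxeter elements}, arXiv:2209.00066; \emph{III: Uniform formulas}, arXiv:2308.04751.
\bibitem{FZ} A. Fernandez Herrero and S. Zhang, \emph{Meromorphic Hodge moduli spaces for reductive groups in arbitrary characteristic}, preprint (2023).
\bibitem{HRV} T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, with an appendix by N. Katz, Invent. Math. 174 (2008).
\bibitem{HN} X. He and S. Nie, \emph{Minimal length elements of finite Coxeter groups}, Duke Math. J. 161 (2012).
\bibitem{JS} D. Joyce and Y. Song, \emph{A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. 217 (2012).
\bibitem{Ka} S. Katz, \emph{Genus zero Gopakumar--Vafa invariants of contractible curves}, J. Differential Geom. 79 (2008).
\bibitem{KK} T. Kinjo and N. Koseki, \emph{Cohomological $\chi$-independence for Higgs bundles and Gopakumar--Vafa invariants}, arXiv:2112.10053.
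\bibitem{Le} G. Lehrer, \emph{The space of invariant functions on a finite Lie algebra}, Trans. Amer. Math. Soc. 348 (1996).
\bibitem{LLZ} C.-C. M. Liu, K. Liu and J. Zhou, \emph{A proof of a conjecture of Mari\~no--Vafa on Hodge integrals}, J. Differential Geom. 65 (2003).
\bibitem{Lu1} G. Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. 38 (1976).
\bibitem{Lu2} G. Lusztig, \emph{Representations of finite Chevalley groups}, CBMS Regional Conf. Ser. Math. 39, 1978.
\bibitem{Mo} S. Mozgovoy, \emph{Higgs bundles over $\po$ and quiver representations}, arXiv:1611.08515.
\bibitem{MO} S. Mozgovoy and R. O'Gorman, \emph{Counting twisted Higgs bundles}, arXiv:1901.02439.
\bibitem{Xi} Y. Xing, \emph{Degree-two Gopakumar--Vafa invariants of local curves in arbitrary genus}, arXiv:2612.03537.
\end{thebibliography}

\end{document}
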